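# A short proof of the measure equivalence classification of graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escalier and Horbez classified, up to measure equivalence, the graph products of countably infinite groups over finite graphs with no transvection and no partial conjugation. We give a short, self-contained proof of their theorem in full generality. A coupling defines two monotone maps between the posets of parabolic subgroups. One lemma about trees, applied once in each direction, shows that these maps match up the conjugates of the vertex groups.

## 1. Introduction

Graphs are finite and simple, and we identify a set of vertices with the subgraph it induces. The link $\operatorname{lk}(v)$ is the set of neighbours of $v$, and $\operatorname{st}(v)=\operatorname{lk}(v)\cup\{v\}$. The *graph product* of groups $(G_v)_{v\in\Gamma}$ is their free product modulo the relations $[G_u,G_v]=1$ for adjacent $u,v$. We consider graphs with no transvection and no partial conjugation:

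- **(NT)** $\Gamma$ has at least two vertices, and $\operatorname{lk}(v)\subseteq\operatorname{st}(u)$ implies $u=v$.
- **(NP)** $\Gamma\setminus\operatorname{st}(v)$ is connected for every $v$.

A *coupling* of countable groups $G,H$ is a nonzero standard $\sigma$-finite measure space $(\Omega,m)$ with commuting measure-preserving actions of $G$ and $H$, each free and with a fundamental domain of finite measure. The groups are *measure equivalent* if a coupling exists. They are *orbit equivalent* if they have free probability-measure-preserving (p.m.p.) actions with the same orbits. This holds if and only if some coupling has a common fundamental domain for $G$ and $H$ [Fur; Gab, $\mathbf P_{\rm ME}\mathbf 5$].

**Theorem** (Escalier–Horbez [EH, Theorem 1.2]). *Let $\Gamma,\Lambda$ satisfy (NT) and (NP). Let $G,H$ be graph products of countably infinite groups $(G_v)_{v\in\Gamma}$ and $(H_w)_{w\in\Lambda}$. The following are equivalent.*

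1. *$G$ and $H$ are measure equivalent.*
2. *$G$ and $H$ are orbit equivalent.*
3. *There is a graph isomorphism $\sigma:\Gamma\to\Lambda$ such that $G_v$ and $H_{\sigma(v)}$ are orbit equivalent for every $v$.*

As in [EH], the proof also shows that every coupling of $G$ and $H$ has a common fundamental domain.

### Previous work

Horbez and Huang [HH] proved the theorem for right-angled Artin groups. They also proved (3)⇒(2) in general, adapting an argument of Gaboriau [Gab]. There are related rigidity results for graph product von Neumann algebras [BCC, DV, HI], for group isomorphisms [EH2], and for measurable embeddings of right-angled Artin groups [AGH].

To my knowledge, the only previous proof of the full theorem is that of [EH, Sections 5–8]. It recognises vertex groups inside a measured groupoid by passing repeatedly to maximal products and then to their factors. This uses seven auxiliary properties of subgroupoids, amenable actions on boundaries of trees, and a separate argument for joins. The proof then passes from extension graphs to right-angled buildings, using results of Huang [Hua].

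### What is new

The contribution of this paper is the proof. Its main point is Proposition 4, which shows directly that the support of a vertex group has a conjugate of a vertex group as a direct factor. There is no induction, no recognition of products or their factors, and no separate treatment of joins. Groupoids, boundaries and buildings do not appear. We also prove the required form of Huang's result directly (Lemma 6).

No result of [EH], [HH] or [Hua] is assumed. Apart from the equivalence of the two descriptions of orbit equivalence, we quote only the standard facts in Section 2.

Several ideas are borrowed:

- Supports come from [HH, Section 3.3].
- The plan of mapping the coupling to a space of graph isomorphisms and pulling back a fundamental domain is that of [EH], following Kida [Kid]. The graph argument in Step 3 of Proposition 4 is the observation on collapsible subgraphs in [EH, Section 6.1].
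- Section 4 and Step 1 of Proposition 4 are elementary counterparts of operator-algebraic techniques: Popa's intertwining and spectral gap arguments [Pop1, Pop2, CH], and the transitivity and intersection properties of relative amenability [OP, PV].
- The minimisation in Lemma 6 is in the spirit of [GM, Section 3.2].

## 2. Standard facts

Let $G$ be a graph product of countably infinite groups over $\Gamma$. For $\Delta\subseteq\Gamma$, let $G_\Delta$ be the subgroup generated by the $G_v$ with $v\in\Delta$. It is the graph product over $\Delta$, and killing the other vertex groups defines a retraction $r_\Delta:G\to G_\Delta$. Let $\Delta^\perp$ be the set of vertices adjacent to every vertex of $\Delta$.

A conjugate $P$ of $G_\Delta$ is a *parabolic subgroup* of *type* $\Delta$. There are countably many parabolic subgroups. Since $\Delta=\{v:r_{\{v\}}(P)\ne1\}$, the type is well defined and increases with $P$. We write $N(P)$ for the normaliser of $P$ and $Z(P)$ for its centraliser.

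- **(F1)** [Gre, Theorem 3.9] Consider a word $s_1\cdots s_n$ with *syllables* $s_i\in G_{v_i}\setminus\{1\}$. Call it *reduced* if no word with fewer syllables represents the same element. It is reduced if and only if, whenever $i<j$ and $v_i=v_j$, some $v_k$ with $i<k<j$ lies outside $\operatorname{st}(v_i)$. The *length* of an element is the number of syllables in a reduced word for it.
- **(F2)** [AM, Corollary 3.6, Lemma 3.9, Proposition 3.13] The intersection of two parabolic subgroups is parabolic. Nested parabolic subgroups of the same type are equal. Moreover, $N(G_\Delta)=G_\Delta\times G_{\Delta^\perp}$.
- **(F3)** For each $v$, the presentation of $G$ gives a splitting $G=G_{\operatorname{st}(v)}*_{G_{\operatorname{lk}(v)}}G_{\Gamma\setminus\{v\}}$.

By (F2), chains of parabolic subgroups have bounded length, so every subset of $G$ lies in a smallest parabolic subgroup. Also, *a proper inclusion $P<P'$ of parabolic subgroups has infinite index*: some $r_{\{v\}}$ kills $P$ and maps $P'$ onto the infinite group $G_v$.

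Under (NT) we have $\bigcap_{u\in\operatorname{lk}(v)}\operatorname{st}(u)=\{v\}$, and hence
$$\bigcap_{u\in\operatorname{lk}(v)}N(G_u)=G_v.\tag{2.1}$$

Let $\mathcal V(G)$ be the set of conjugates of vertex groups. For $A,B\in\mathcal V(G)$, write $A\sim B$ if $A\le N(B)$. If $A,B$ have types $u,v$, then
$$A\sim B\iff u\in\operatorname{st}(v)\ \text{ and }\ (A,B)=(gG_ug^{-1},\,gG_vg^{-1})\text{ for some }g.\tag{2.2}$$
For the forward implication, conjugate so that $B=G_v$. Then $A=gG_ug^{-1}\le G_{\operatorname{st}(v)}$, so $u\in\operatorname{st}(v)$, and we may replace $g$ by $r_{\operatorname{st}(v)}(g)\in N(B)$. The converse is clear. Thus $\sim$ is symmetric, and related subgroups of the same type are equal. (The relation means "equal or adjacent" in the extension graph of [KK].)

We also use three textbook facts.

- A free product of two infinite groups is not amenable.
- A countable group that acts freely on a countable set with almost invariant probability measures is amenable (Reiter's criterion [BHV, Appendix G]).
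- The kernel $2^{-d(x,y)}$ on a tree is positive definite [BHV, Appendix C].

For a countable set $D$, we give $\operatorname{Prob}(D)$ the $\ell^1$-norm.

## 3. Supports

From now on, $G$ and $H$ are as in the Theorem. In Sections 3–5 we fix a coupling $(\Omega,m)$, and all subsets of $\Omega$ and maps on $\Omega$ are measurable. If $\Sigma\subseteq\Omega$ is invariant under a subgroup $K$ of $H$, we measure $\Sigma/K$ by identifying it with a fundamental domain. Elements of $G$ that preserve $\Sigma$ act on $\Sigma/K$ preserving the measure.

For a parabolic $A\le G$ and a set $U\subseteq\Omega$ of positive measure, let $\rho(A,U)$ be the smallest parabolic subgroup of $H$ containing
$$\{h\in H:\ m(ahU\cap U)>0\text{ for some }a\in A\}.$$
It increases with $A$ and with $U$. Call $U$ *$A$-tight* if $\rho(A,V)=\rho(A,U)$ for every $V\subseteq U$ of positive measure.

Chains of parabolic subgroups are finite, so every set of positive measure contains an $A$-tight set. Hence countably many $A$-tight sets cover $\Omega$ up to a null set. Two $A$-tight sets that meet in positive measure have the same value of $\rho(A,\cdot)$. So there is an essentially unique measurable function $\omega\mapsto S_\omega(A)$ that equals $\rho(A,U)$ almost everywhere on each $A$-tight set $U$. We call $S_\omega(A)$ the *support* of $A$ at $\omega$.

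Exchanging $G$ and $H$ defines a parabolic subgroup $T_\omega(Q)\le G$ for each parabolic $Q\le H$. Every statement below has a symmetric version, which we use freely.

**Lemma 1.** *Let $A\le G$ be parabolic.*

**(a)** *Suppose that $U$ is $A$-invariant, $K\le H$ is parabolic, and $m(hU\cap U)=0$ for all $h\in H\setminus K$. Then $S_\omega(A)\le K$ for almost every $\omega\in U$.*

*After discarding an invariant null set, the following hold for all $\omega$ and all parabolic $A$.*

**(b)** *$S_{gh\omega}(gAg^{-1})=hS_\omega(A)h^{-1}$ for all $g\in G$ and $h\in H$.*

**(c)** *$S_\omega$ preserves inclusions, and $S_\omega(1)=1$.*

**(d)** *$S_\omega(N(A))\le N(S_\omega(A))$.*

**(e)** *$A\le T_\omega S_\omega(A)$.*

**(f)** *$N(A)\le N(T_\omega S_\omega(A))$.*

*Proof.* (a) If an $A$-tight set $V$ meets $U$ in positive measure, then $\rho(A,V)=\rho(A,U\cap V)\le\rho(A,U)\le K$.

(b) This follows from $\rho(gAg^{-1},ghU)=h\rho(A,U)h^{-1}$.

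(c) For $A\le A'$, compare $\rho(A,U)$ and $\rho(A',U)$ on sets that are tight for both. For $S_\omega(1)=1$, apply (a) to the $H$-translates of a fundamental domain for $H$.

(d) By (b), the set $\{\omega:S_\omega(A)=Q\}$ is $N(A)$-invariant and is disjoint from its translates by $H\setminus N(Q)$. Apply (a) to $N(A)$, with $K=N(Q)$.

(e) It suffices to work on a set $U$ that is $A$-tight with value $Q$, and also $Q$-tight with value $P\le G$. Suppose that $a\in A$ and $m(aHU\cap HU)>0$. Then $m(ahU\cap U)>0$ for some $h\in H$. This forces $h\in Q$, and then $a\in P$.

So the translates of $HU/H$ by representatives of $A/(A\cap P)$ are essentially disjoint. They have equal positive measure in the finite measure space $\Omega/H$. Thus the parabolic subgroup $A\cap P$ has finite index in $A$, and so equals $A$.

(f) By (e), (d) and (c),
$$N(A)\le T_\omega S_\omega(N(A))\le T_\omega\big(N(S_\omega(A))\big)\le N(T_\omega S_\omega(A)).\qquad\square$$

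## 4. Commuting subgroups and trees

In this section, $B\le G$ and $Q\le H$ are parabolic subgroups such that
$$\Sigma=\{\omega:S_\omega(B)=Q\}$$
has positive measure. Put $N=N(Q)$. By Lemma 1(b), $\Sigma$ is invariant under $N(B)\times N$ and is disjoint from its translates by $H\setminus N$. Hence $\Sigma/N$ embeds in $\Omega/H$ and has finite measure.

A sequence of maps $\xi_n:\Sigma\to\operatorname{Prob}(D)$ is *asymptotically $K$-invariant* if $\|\xi_n(k\omega)-\xi_n(\omega)\|\to0$ for every $k\in K$ and almost every $\omega$.

**Lemma 2.** *Suppose that $N$ acts on a countable simplicial tree, and that every point stabiliser is a parabolic subgroup of $H$ not containing $Q$. Let $E$ be the set of midpoints of edges. Then there is an asymptotically $Z(B)$-invariant sequence of $N$-equivariant maps $\Sigma\to\operatorname{Prob}(E)$.*

*Proof.* Using a fundamental domain for $N$, choose an $N$-equivariant map $o:\Sigma\to E$.

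*Step 1: there are $b_n\in B$ such that $d(o(\omega),o(b_n\omega))\to\infty$ in measure on $\Sigma/N$.*

Let $\mathcal H$ be the real Hilbert space densely spanned by unit vectors $(e_x)_{x\in E}$ with $\langle e_x,e_y\rangle=2^{-d(x,y)}$. The group $N$ acts on it by permuting these vectors.

For nonzero $z\in\mathcal H$, the function $x\mapsto|\langle z,e_x\rangle|$ is bounded and nonzero. It tends to $0$ as $x$ leaves bounded sets, as one sees by approximating $z$ by finite linear combinations of the $e_y$. The set where it exceeds half its supremum is therefore nonempty and bounded. Let $c(z)$ be the circumcentre of this set, which is a vertex or the midpoint of an edge. The map $c$ is Borel and $N$-equivariant.

Now consider the Hilbert space of $N$-equivariant maps $\Sigma\to\mathcal H$ that are square integrable over $\Sigma/N$. The group $B$ acts on it isometrically and permutes the vectors $\zeta_b:\omega\mapsto e_{o(b\omega)}$, for $b\in B$. If the assertion of Step 1 fails, then
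$$\inf_{b\in B}\langle\zeta_1,\zeta_b\rangle=\inf_{b\in B}\int_{\Sigma/N}2^{-d(o(\omega),o(b\omega))}\,dm>0.$$
The element $\zeta$ of least norm in the closed convex hull of the $\zeta_b$ is then nonzero and $B$-invariant. For some point $t$ of the tree, the $B$-invariant set
$$U=\{\omega\in\Sigma:\ \zeta(\omega)\neq0,\ c(\zeta(\omega))=t\}$$
has positive measure. If $h\in H$ and $m(hU\cap U)>0$, then $h\in N$ and $ht=t$. Lemma 1(a) gives $Q\le\operatorname{Stab}_N(t)$, contrary to the hypothesis.

*Step 2: averaging along geodesics.*

For $x,y\in E$, let $[x,y]$ be the set of the $d(x,y)+1$ points of $E$ on the geodesic from $x$ to $y$. Let $\xi_n(\omega)$ be the uniform probability measure on
$$I_n(\omega)=[o(\omega),o(b_n\omega)].$$
The maps $\xi_n$ are $N$-equivariant.

Fix $a\in Z(B)$, and let $\delta(\omega)$ be the cardinality of $[o(\omega),o(a\omega)]$. Since $ab_n=b_na$, the symmetric difference of $I_n(\omega)$ and $I_n(a\omega)$ is contained in
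$$[o(\omega),o(a\omega)]\ \cup\ [o(b_n\omega),o(ab_n\omega)].$$
Consequently
$$\|\xi_n(a\omega)-\xi_n(\omega)\|\le 2\,\frac{\delta(\omega)+\delta(b_n\omega)}{|I_n(\omega)|}.$$
On $\Sigma/N$, the finite-valued functions $\delta\circ b_n$ all have the same distribution as $\delta$, while $|I_n|\to\infty$ in measure. So the right side tends to $0$ in measure. Along a diagonal subsequence, the convergence holds almost everywhere for all $a\in Z(B)$. $\square$

Call $w\in\Delta$ a *cone vertex* of $\Delta$ if $\Delta\subseteq\operatorname{st}(w)$. Let $\Delta^\circ$ be $\Delta$ with its cone vertices removed.

**Corollary 3.** *Let $\Delta$ be the type of $Q$. Let $N$ act on $F=H_{\Delta^\circ}$ by left translation through $r_{\Delta^\circ}$. Then there is an asymptotically $Z(B)$-invariant sequence of $N$-equivariant maps $\Sigma\to\operatorname{Prob}(F)$.*

*Proof.* The action on $F$ extends to $H$. So, translating $\Sigma$ by an element of $H$, we may assume $Q=H_\Delta$. We may also assume $\Delta^\circ\ne\emptyset$. We have
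$$N=F\times H_{(\Delta\cup\Delta^\perp)\setminus\Delta^\circ},$$
and $r_{\Delta^\circ}$ restricts to the first projection.

For $w\in\Delta^\circ$, let $N$ act through $F$ on the Bass–Serre tree of the splitting (F3) of $F$ at $w$. Some vertex of $\Delta$ lies outside $\operatorname{st}(w)$, and that vertex belongs to $\Delta^\circ$. So the point stabilisers in $F$ are proper parabolic subgroups of $F$. Lemma 2 therefore applies and gives maps $\xi_n^w:\Sigma\to\operatorname{Prob}(E_w)$.

The stabiliser in $F$ of a point of $E_w$ is a parabolic subgroup whose type omits $w$. By (F2), $F$ acts freely on $\prod_{w\in\Delta^\circ}E_w$. Hence there is an $F$-equivariant map $\prod_wE_w\to F$. Push the product measures $\bigotimes_w\xi_n^w(\omega)$ forward by this map. Asymptotic invariance is preserved, since the distance between two product measures is at most the sum of the distances between their factors. $\square$

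## 5. Recognising vertex groups

**Proposition 4.** *For almost every $\omega$ and every $A\in\mathcal V(G)$, the type of $S_\omega(A)$ has a cone vertex.*

*Proof.* Suppose not. By countability and Lemma 1(b), there are a vertex $v$, a subgroup $Q=H_\Delta$ with $\Delta=\Delta^\circ$ (possibly empty), and a parabolic $R\le G$ such that
$$\Sigma=\{\omega:\ S_\omega(G_v)=Q,\ \ T_\omega(Q)=R\}$$
has positive measure. Let $\Theta$ be the type of $R$, and put
$$L=G_{\operatorname{lk}(v)},\qquad Q^\perp=H_{\Delta^\perp},\qquad F=G_{\Theta^\circ}.$$
Lemma 1(e,f) gives $G_v\le R$ and $L\le N(R)$. Thus
$$v\in\Theta,\qquad\operatorname{lk}(v)\subseteq\Theta\cup\Theta^\perp,\tag{5.1}$$
and $\Sigma$ is invariant under $L$ and under $N(Q)=Q\times Q^\perp$.

*Step 1: the action of $L$ on $F$ through $r_{\Theta^\circ}$ has almost invariant probability measures.*

The group $L$ centralises $G_v$, and $Q^\perp$ centralises $Q$. Apply Corollary 3 to the pair $(G_v,Q)$, and its symmetric version to the pair $(Q,R)$. Restricting to $\Sigma$, we obtain:

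- maps $\xi_n:\Sigma\to\operatorname{Prob}(Q)$ that are $Q$-equivariant, $Q^\perp$-invariant and asymptotically $L$-invariant;
- maps $\eta_j:\Sigma\to\operatorname{Prob}(F)$ that are $L$-equivariant and asymptotically $Q^\perp$-invariant.

We average the second family against the first. Let $Y_0$ be a fundamental domain for $N(Q)$ on $\Sigma$. It has finite positive measure, so we may rescale $m$ to have $m(Y_0)=1$. The set $Y=QY_0$ is a fundamental domain for $Q^\perp$.

The function $f_n(\omega)=\xi_n(\omega)(1)$ is $Q^\perp$-invariant, and $f_n(q^{-1}\omega)=\xi_n(\omega)(q)$ for $q\in Q$. Summing over $q$ gives $\int_Yf_n\,dm=1$ and, for $a\in L$,
$$\varepsilon_n(a):=\int_Y|f_n(a\omega)-f_n(\omega)|\,dm=\int_{Y_0}\|\xi_n(a\omega)-\xi_n(\omega)\|\,dm\longrightarrow0.$$
Define
$$\mu_{n,j}=\int_Yf_n(\omega)\,\eta_j(\omega)\,dm\ \in\operatorname{Prob}(F).$$

Fix $a\in L$, and let $\kappa(\omega)\in Q^\perp$ be the element with $\kappa(\omega)a\omega\in Y$. The map $\omega\mapsto\kappa(\omega)a\omega$ is a measure-preserving bijection of $Y$. Therefore
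$$\mu_{n,j}=\int_Yf_n(a\omega)\,\eta_j(\kappa(\omega)a\omega)\,dm,\qquad a\mu_{n,j}=\int_Yf_n(\omega)\,\eta_j(a\omega)\,dm,$$
and so
$$\|a\mu_{n,j}-\mu_{n,j}\|\le\varepsilon_n(a)+\int_Yf_n(\omega)\,\big\|\eta_j(\kappa(\omega)a\omega)-\eta_j(a\omega)\big\|\,dm.$$
For fixed $n$, the last integral tends to $0$ as $j\to\infty$, by dominated convergence. Given finitely many $a\in L$, choose first $n$ and then $j$ large. This proves Step 1.

*Step 2: $R=G_v$.*

Suppose that $u\in\Theta\cap\operatorname{lk}(v)$. By (NT), there is $u'\in\operatorname{lk}(v)\setminus\operatorname{st}(u)$. Then $u'\notin\Theta^\perp$, so $u'\in\Theta$ by (5.1). Hence $u,u'\in\Theta^\circ$. The nonamenable group $G_u*G_{u'}$ lies in $L\cap F$, so it acts freely on $F$. This contradicts Step 1 and Reiter's criterion.

Thus $\operatorname{lk}(v)\subseteq\Theta^\perp$, which means that $\operatorname{lk}(v)\subseteq\operatorname{lk}(x)$ for every $x\in\Theta$. By (NT), $\Theta=\{v\}$. Since $G_v\le R$, we get $R=G_v$.

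*Step 3: $Q$ is normal in $H$.*

We may assume $\Delta\neq\emptyset$. Fix $\omega\in\Sigma$. For $w\in\Delta$ we have $T_\omega(H_w)\le T_\omega(Q)=G_v$, and $T_\omega(H_w)\ne1$ by Lemma 1(c,e). So $T_\omega(H_w)=G_v$ and $S_\omega T_\omega(H_w)=Q$. Lemma 1(f) gives $N(H_w)\le N(Q)$, that is,
$$\operatorname{st}(w)\subseteq\Delta\cup\Delta^\perp\qquad\text{for all }w\in\Delta.\tag{5.2}$$

Now fix $w\in\Delta$. The graph $\Lambda\setminus\operatorname{st}(w)$ is connected by (NP). It avoids $\Delta^\perp$, and it meets $\Delta$ because $w$ is not a cone vertex. By (5.2), none of its edges leaves $\Delta$, so it is contained in $\Delta$. Using (5.2) again, $\Lambda=\Delta\cup\Delta^\perp$. Thus $N(Q)=H$.

*Conclusion.* For $\omega\in\Sigma$, Lemma 1 now gives
$$G\le T_\omega S_\omega(G)\le T_\omega(H)=T_\omega(N(Q))\le N(G_v).$$
So $\Gamma=\operatorname{st}(v)$, contradicting (NT). $\square$

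Discard an invariant null set so that Proposition 4 and its symmetric version hold everywhere. Call a bijection $\theta:\mathcal V(G)\to\mathcal V(H)$ an *isomorphism* if both $\theta$ and $\theta^{-1}$ preserve $\sim$.

**Corollary 5.** *There are isomorphisms $\theta_\omega:\mathcal V(G)\to\mathcal V(H)$, depending measurably on $\omega$, such that*
$$\theta_{gh\omega}(gAg^{-1})=h\,\theta_\omega(A)\,h^{-1}\qquad(g\in G,\ h\in H).\tag{5.3}$$

*Proof.* Fix $\omega$ and omit it from the notation. For $A\in\mathcal V(G)$ and $J\in\mathcal V(H)$, write $A\to J$ if
$$J\le S(A)\quad\text{and}\quad S(N(A))\le N(J).$$
Define $J\to A$ in the same way, using $T$.

Every $A$ has an outgoing arrow. Indeed, write $S(A)=hH_\Delta h^{-1}$, take a cone vertex $w$ of $\Delta$, and put $J=hH_wh^{-1}$. Since $\Delta\cup\Delta^\perp\subseteq\operatorname{st}(w)$, we have $S(N(A))\le N(S(A))\le N(J)$. Symmetrically, every $J$ has an outgoing arrow.

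If $A\to J\to A'$, then
$$N(A)\le TS(N(A))\le T(N(J))\le N(A').$$
So the types $v,v'$ of $A,A'$ satisfy $\operatorname{st}(v)\subseteq\operatorname{st}(v')$, and $v=v'$ by (NT). Since $A\sim A'$, it follows that $A=A'$. Likewise, $J\to A\to J'$ implies $J=J'$. Hence outgoing arrows are unique, and they define a bijection $\theta$ and its inverse.

If $A'\sim A$, then
$$\theta(A')\le S(A')\le S(N(A))\le N(\theta(A)).$$
So $\theta$ preserves $\sim$, and by symmetry so does $\theta^{-1}$. Finally, $\theta_\omega(A)$ is determined by $S_\omega(A)$ and $S_\omega(N(A))$. This gives measurability, and (5.3) follows from Lemma 1(b). $\square$

## 6. Conjugating all vertex groups at once

Put $\mathcal S_G=\{G_v:v\in\Gamma\}$ and $\mathcal S_H=\{H_w:w\in\Lambda\}$.

**Lemma 6.** *For every isomorphism $\theta:\mathcal V(G)\to\mathcal V(H)$, there is a unique $h\in H$ with $\theta(\mathcal S_G)=h\mathcal S_Hh^{-1}$.*

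*Proof.* Write $K_u=\theta(G_u)$.

*Step 1: for every $J\in\mathcal V(H)$, the graph $\Gamma_J=\{u\in\Gamma:K_u\not\sim J\}$ is connected.*

Let $A=\theta^{-1}(J)$ have type $v$, so that $\Gamma_J=\{u:G_u\not\sim A\}$. By (2.2), $\Gamma_J$ contains $\Gamma\setminus\operatorname{st}(v)$, which is connected by (NP). By (NT), every vertex of $\operatorname{lk}(v)$ has a neighbour in $\Gamma\setminus\operatorname{st}(v)$. Finally, if $v\in\Gamma_J$, then $A\not\le G_v$, so by (2.1) some neighbour of $v$ lies in $\Gamma_J$. This proves Step 1.

*Step 2: minimising lengths.*

For $K\in\mathcal V(H)$ of type $x$, let
$$C(K)=\{h\in H:hH_xh^{-1}=K\}.$$
This is a left coset of $H_{\operatorname{st}(x)}$. Let $\ell(K)$ be the least length of an element of $C(K)$. Compose $\theta$ with a conjugation chosen to minimise $\sum_u\ell(K_u)$. We claim that the minimum is $0$.

Suppose that $\ell(K_v)>0$. Take a shortest $k\in C(K_v)$, and let $a\in H_w$ be the first syllable of a reduced word for $k$. Put $J=H_w$. Then $v\in\Gamma_J$: otherwise $a$ would normalise $K_v$, and $a^{-1}k$ would be a shorter element of $C(K_v)$.

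Let $D\subseteq H$ be the set of elements having a reduced word that begins with $a$. We have:
$$\text{if }h\in D,\ s\in H_y\text{ and }hH_yh^{-1}\neq J,\text{ then }hs\in D.\tag{6.1}$$
To see this, assume $s\ne1$ and take a reduced word for $h$ beginning with $a$. By (F1), a reduced word for $hs$ is obtained in one of two ways. Either we append $s$, or we multiply $s$ into an $H_y$-syllable that is followed only by syllables from $H_{\operatorname{lk}(y)}$, deleting the result if it is trivial. The initial $a$ is affected only if $y=w$ and $h\in H_{\operatorname{st}(w)}$, and in that case $hH_yh^{-1}=J$.

Now let $K\not\sim J$ have type $x$. For $h\in C(K)$ and $y\in\operatorname{st}(x)$ we have $hH_yh^{-1}\sim K$, so $hH_yh^{-1}\neq J$. By (6.1), if $C(K)$ meets $D$, then $C(K)\subseteq D$.

The coset $C(K_v)$ meets $D$. By (2.2), $C(K_u)$ meets $C(K_{u'})$ whenever $u$ and $u'$ are adjacent. Step 1 therefore gives $C(K_u)\subseteq D$ for every $u\in\Gamma_J$.

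Since $C(a^{-1}Ka)=a^{-1}C(K)$, it follows that $\ell(a^{-1}K_ua)<\ell(K_u)$ for all $u\in\Gamma_J$. For $u\notin\Gamma_J$, we have $a^{-1}K_ua=K_u$. This contradicts minimality and proves the claim.

*Step 3: conclusion.*

We have shown that $\theta(\mathcal S_G)\subseteq h\mathcal S_Hh^{-1}$ for some $h$. In particular $|\Gamma|\le|\Lambda|$. By symmetry $|\Gamma|=|\Lambda|$, so the inclusion is an equality.

For uniqueness, suppose that $h\mathcal S_Hh^{-1}=\mathcal S_H$. Conjugation preserves types, so $h$ normalises every $H_w$. By (2.1), $h$ lies in every $H_w$, and so $h=1$. $\square$

## 7. Proof of the Theorem

**(1)⇒(3).** Let $\Omega$ be a coupling, take $\theta_\omega$ from Corollary 5, and set
$$X=\{\omega:\theta_\omega(\mathcal S_G)=\mathcal S_H\}.$$
By (5.3) and Lemma 6, every $H$-orbit meets $X$ exactly once. Applying Lemma 6 to $\theta_\omega^{-1}$ gives the same for $G$-orbits. So $X$ is a common fundamental domain.

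For $\omega\in X$, the formula $\theta_\omega(G_v)=H_{\sigma_\omega(v)}$ defines a graph isomorphism $\sigma_\omega:\Gamma\to\Lambda$, by (2.2). Choose $\sigma$ such that $\sigma_\omega=\sigma$ on a set of positive measure. Fix $v\in\Gamma$, put $w=\sigma(v)$, and let
$$X_v=\{\omega\in X:\sigma_\omega(v)=w\}.$$
This set has finite positive measure. We claim that $G_vX_v=H_wX_v$.

Let $\omega\in X_v$ and $g\in G_v$, and take $h\in H$ with $\omega'=gh\omega\in X$. For $u\in\operatorname{st}(v)$, the element $g$ normalises $G_u$, so (5.3) gives
$$H_{\sigma_{\omega'}(u)}=hH_{\sigma_\omega(u)}h^{-1}.$$
Comparing types gives $\sigma_{\omega'}(u)=\sigma_\omega(u)$. Taking $u=v$ shows that $\omega'\in X_v$. Letting $u$ range over $\operatorname{lk}(v)$ shows that $h$ normalises $H_x$ for every $x\in\operatorname{lk}(w)$. By (2.1), $h\in H_w$. Thus $g\omega=h^{-1}\omega'\in H_wX_v$. The reverse inclusion is symmetric.

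The set $G_vX_v=H_wX_v$ is therefore a coupling of $G_v$ and $H_w$, with common fundamental domain $X_v$. So $G_v$ and $H_{\sigma(v)}$ are orbit equivalent.

**(3)⇒(2).** We recall the argument of [Gab] and [HH, Proposition 4.2]. Identify $\Lambda$ with $\Gamma$ through $\sigma$. For each $v$, let $G_v$ and $H_v$ have free p.m.p. actions on a space $Y_v$, with the same orbits. Take a free p.m.p. $G$-space $W_0$. Let $G$ act diagonally on $W=W_0\times\prod_vY_v$, acting on $Y_v$ through $r_{\{v\}}$. This action is free.

For $h\in H_v$ and $x\in W$ with $Y_v$-coordinate $y_v$, define $hx=gx$, where $g\in G_v$ is the unique element with $gy_v=hy_v$. This is a p.m.p. action of $H_v$ with the same orbits as $G_v$, and $g\ne1$ whenever $h\ne1$.

If $u$ and $v$ are adjacent, then $G_u$ and $G_v$ commute, and neither changes the other's coordinate. So the actions of $H_u$ and $H_v$ commute. We obtain a p.m.p. action of $H$ with the same orbits as $G$.

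At each point, a nonempty reduced word of $H$ acts as a word of $G$ with the same sequence of vertices. By (F1), that word is reduced, hence nontrivial. So the action of $H$ is free.

**(2)⇒(1).** Orbit equivalent groups have a coupling, as recalled in Section 1. $\square$
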